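\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\hh{\mathfrak{h}}
\def\cc{\mathfrak{c}}
\def\hT{\widehat{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Auxiliary varieties of entangled states:\\ the $2\times m\times n$ systems and the limits of the method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An auxiliary variety is built from the separable states by joins, tangent stars and passage from a subsystem to a larger system. We determine all the auxiliary varieties of all the $2\times m\times n$ quantum systems: they are exactly the closures of the Kronecker strata of matrix pencils, and projective duality and intersections produce no others. In particular, the closure of a SLOCC class is auxiliary if and only if its pencil has at most three distinct eigenvalues. The range is optimal. For every other system with at least three parties, allowing duals and intersections produces infinitely many varieties.
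\end{abstract}

\section{Introduction}
Let $\cH_d=\CC^{d_1}\otimes\dots\otimes\CC^{d_k}$ be the state space of a quantum system of format $d=d_1\times\dots\times d_k$. Its SLOCC classes are the nonzero orbits of $G=GL_{d_1}\times\dots\times GL_{d_k}$, and its separable states form the cone $X$ over the Segre variety. A construction of projective geometry applied to $X$ gives a $G$-stable variety, hence a type of entanglement. Which types arise in this way?

Holweck, Luque and Thibon \cite{HLT} proved that in the formats $2\times2\times n$ and $2\times3\times3$ every orbit closure is obtained from $X$ and its subsecant varieties by joins and tangent stars. For $2\times2\times n$ they matched this description with Miyake's description by dual varieties \cite{My}. Buczy\'nski and Landsberg \cite{BL} gave geometric interpretations of the normal forms in $2\times 3\times n$. All these formats have finitely many orbits. In formats with infinitely many orbits, particular auxiliary varieties have been identified for four qubits \cite{HLT1,HLT2}, and secant and tangent varieties have been used to group states into families \cite{GMO,GM}. To our knowledge, the set of all varieties that the constructions produce has not been determined in any such format.

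States of format $2\times m\times n$ are matrix pencils. The stratification of pencils by Kronecker type and its closure order are well understood \cite{EEK,DD,DDKP}. Recently Bernardi and Gesmundo \cite{BG} found the Kronecker types of one infinite family of invariant varieties, those of triangular tensor networks.

We prove that for all $m,n$ the auxiliary varieties are exactly the closures of the Kronecker strata (Theorem \ref{main}). The construction of each stratum is explicit and fairly easy. The main point is the converse: no sequence of joins, tangent stars, duals and intersections can impose a condition on the eigenvalues other than their coincidence. We then treat all the remaining formats (Theorem \ref{all}), where the same operations never terminate.

Section \ref{aux} defines the constructions. Section \ref{strat} states the two theorems and builds the strata. Section \ref{dual} proves a reciprocity law for conormal vectors, which settles duals and joins together. Tangent stars are treated in Section \ref{tangent}, and the other formats in Section \ref{other}.

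\subsection*{Notations}
We work over $\CC$ with affine cones, and dimensions are affine. A \emph{variety of format $d$} is a nonzero irreducible closed $G$-stable subset of $\cH_d$. Its tangent space at a smooth point $y$ is $\hT_yY$. The dual variety $Y^*$ is viewed in $\cH_d$ through the standard bilinear form. For a partition $\pi=(\pi_1\geq\pi_2\geq\dots)$ we write $|\pi|$ for its size, $\ell(\pi)$ for its number of parts, and
\[e(\pi)=\sum_i(2i-1)\pi_i .\]
The partition with $s$ parts equal to $1$ is $1^s$, and partitions are added part by part.

\section{Joins, tangent stars and extensions}\label{aux}
The \emph{join} $J(Y,Z)$ is the closure of $\{y+z: y\in Y,z\in Z\}$. By Terracini's lemma, $\hT_{y+z}J(Y,Z)=\hT_yY+\hT_zZ$ for general $y,z$. We call the join \emph{direct} if this sum is direct, that is, if $\dim J(Y,Z)=\dim Y+\dim Z$. The secant varieties $\sigma_s(X)$ are iterated joins of $X$.

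For $Y\subset Z$, the variety of \emph{relative tangent stars} $T(Y,Z)$ is the cone over the union of the limits of lines $\PP^1_{yz}$, where $[y]\in\PP Y$ and $[z]\in\PP Z$ tend to the same point \cite{Zak}. We do not assume that it is irreducible.

If $d'_i\leq d_i$ for all $i$, then $\cH_{d'}\subset\cH_d$. The \emph{extension} of a variety $Y$ of format $d'$ is the variety $\overline{G\cdot Y}$ of format $d$.

\begin{defn}
The \emph{auxiliary varieties} form the smallest collection $(\cA_d)_d$ that contains $X$ in each format and is stable under joins, irreducible components of tangent stars, and extensions. The collection $(\cA^+_d)_d$ is the smallest one that is also stable under nonzero duals and nonzero irreducible components of intersections.
\end{defn}

\begin{rem}
The $J$-subsecant varieties of \cite{HLT} are the extensions of $\sigma_2(X)$ from the format in which $d_j$ is replaced by $1$ for $j\in J$. So all the varieties of \cite{HLT} are auxiliary in our sense. Remark \ref{need} shows that general extensions are needed as soon as the format is $2\times3\times4$.
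\end{rem}

We use the following theorem of Jelonek \cite{Jel}. Let $f$ be a generically finite polynomial map from an irreducible affine variety of dimension $r$ to an affine space. Then the set of limits of sequences $f(x_j)$ with $|x_j|\to\infty$ is algebraic, and it is empty or of pure dimension $r-1$. This gives a sharper form of Zak's alternative \cite[I.1.4]{Zak}.

\begin{lemma}\label{stars}
Let $Y\subset Z$ with $\dim Z\geq2$. Then $T(Y,Z)$ is the set of limits of sequences $y_j+z_j$ with $y_j\in Y$, $z_j\in Z$ and $|y_j|\to\infty$. If $J(Y,Z)$ is not direct, then $T(Y,Z)=J(Y,Z)$. If it is direct, every component of $T(Y,Z)$ has dimension $\dim J(Y,Z)-1$.
\end{lemma}

\begin{proof}
Both sets contain $Y$. Let $v\notin Y$. If $y_j+z_j\to v$ and $|y_j|\to\infty$, then along a subsequence $[y_j]$ and $[z_j]$ are distinct and have the same limit, and $[v]$ lies on a limit of the lines joining them. Conversely, a vector $v\in T(Y,Z)$ is a limit of $a_jy_j+b_jz_j$, where $y_j,z_j$ are unit vectors with a common limit in $Y$. Since $v\notin Y$, we have $|a_j|\to\infty$.

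If the join is not direct, the general fibre of the addition map $Y\times Z\to J(Y,Z)$ has positive dimension, so it is unbounded. Otherwise Jelonek's theorem applies.
\end{proof}

\begin{prop}\label{finite}
For every $d$, the set $\cA_d$ is finite and $\cA_d^+$ is countable. Extension from a given format is injective, and it takes orbit closures to orbit closures.
\end{prop}

\begin{proof}
We may assume $\dim\cH_d\geq2$, so that all varieties have dimension at least $2$. By Lemma \ref{stars}, a join of $Y$ and $Z$, or a component of $T(Y,Z)$, either is one of $Y,Z$ or has larger dimension than both. Finiteness follows by induction on the format and on the dimension. Countability holds because each operation has finitely many outputs.

A variety $Y$ of format $d'$ is stable under all products of endomorphisms of the factors. Hence the coordinate projection $\cH_d\to\cH_{d'}$ maps $\overline{G\cdot Y}$ onto $Y$, which proves injectivity. The last assertion is clear.
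\end{proof}

\section{Stratification of the $2\times m\times n$ systems}\label{strat}
We write a state of format $2\times m\times n$ as a pencil $M=M_0+tM_1$ of $m\times n$ matrices. Put $H=GL_m\times GL_n$, with Lie algebra $\hh$. By Kronecker's theorem \cite[Ch.~XII]{Gant}, $M$ is $H$-equivalent to a block sum of zero rows, zero columns, blocks $L_\varepsilon$ of size $\varepsilon\times(\varepsilon+1)$, their transposes $L_\eta^{\top}$ (with $\varepsilon,\eta\geq1$), and Jordan blocks. The sizes of the Jordan blocks at the distinct eigenvalues $\lambda_1,\dots,\lambda_\nu\in\PP^1$ form partitions $\pi^1,\dots,\pi^\nu$.

The \emph{type} $\kappa$ of $M$ is the unordered list of its blocks $L_\varepsilon$, $L_\eta^\top$ and of its partitions $\pi^i$. The eigenvalues themselves are forgotten. A type is \emph{regular} if it contains only partitions. The pencils of type $\kappa$ form an irreducible constructible $G$-stable set $S_\kappa$, called a stratum or a bundle. For $\kappa$ nonempty, we call its closure $K[\kappa]$ a \emph{Kronecker variety}.

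\begin{theorem}\label{main}
For $d=2\times m\times n$, both $\cA_d$ and $\cA_d^+$ are equal to the set of Kronecker varieties. More precisely:
\begin{enumerate}
\item If $\kappa=(\kappa_1,\dots,\kappa_r)$, each $\kappa_i$ being a singular block or a partition, then
\[K[\kappa]=J(K[\kappa_1],\dots,K[\kappa_r]),\]
and the varieties $K[\kappa_i]$ are constructed in Table \ref{blocks}.
\item Joins, components of tangent stars, nonzero duals and nonzero components of intersections of Kronecker varieties are Kronecker varieties.
\item The closure of the SLOCC class of $M\neq0$ is auxiliary if and only if $M$ has at most three distinct eigenvalues.
\end{enumerate}
\end{theorem}

\begin{table}[!h]
\begin{center}
\begin{tabular}{c|c|c}
\hline
Variety & Construction & Dimension\\
\hline
$K[L_\varepsilon]$ & extension of $\cH_{2\times\varepsilon\times(\varepsilon+1)}$ & $\varepsilon m+(\varepsilon+1)n-1$\\
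$K[L_\eta^\top]$ & extension of $\cH_{2\times(\eta+1)\times\eta}$ & $(\eta+1)m+\eta n-1$\\
$K[1^s]$ & $\PP^1\times\sigma_s(\PP^{m-1}\times\PP^{n-1})$ & $s(m+n-s)+1$\\
$K[\rho]$, $\rho=\pi+1^s$, $s\leq\ell(\pi)$ & a component of $T(K[1^s],K[\pi])$ & $|\rho|(m+n)-e(\rho)+1$
\end{tabular}
\caption{The building blocks for the $2\times m\times n$ systems}\label{blocks}
\end{center}
\end{table}

The next theorem covers every format. Factors of dimension $1$ play no role and are omitted.

\begin{theorem}\label{all}
Let $d=d_1\times\dots\times d_k$ with $2\leq d_1\leq\dots\leq d_k$.
\begin{enumerate}
\item If $k\leq2$, or if $k=3$ and $d_1=2$, then $\cA_d^+=\cA_d$ is finite. In every other case $\cA_d^+$ is infinite.
\item All nonzero orbit closures belong to $\cA_d$ if and only if $k\leq2$, or $d=2\times2\times n$, or $d=2\times3\times n$. The same holds with $\cA_d^+$ in place of $\cA_d$.
\end{enumerate}
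\end{theorem}

\begin{ex}
In the format $2\times3\times3$, the varieties $\overline{\mathcal O}_V$, $\overline{\mathcal O}_{XIII}$, $\overline{\mathcal O}_{XV}$ and $\overline{\mathcal O}_{XVI}$ of \cite{HLT} are $K[(2)]$, $K[(2,1)]$, $K[(3)]$ and $K[(2),(1)]$. In the format $2\times4\times4$, the only orbit closures that are not auxiliary are those of the pencils with four distinct eigenvalues.
\end{ex}

\subsection*{Proof of Theorem \ref{main}, part 1}
We need two known facts about pencils.
\begin{itemize}
\item[(K1)] The dimension of $H\cdot M$ depends only on the type of $M$. For a regular type with $R=\sum_i|\pi^i|$, it is $R(m+n)-\sum_ie(\pi^i)$. If $M$ has rank $m$ over $\CC(t)$, then
\[\codim H\cdot M\geq\sum_i\big(e(\pi^i)+(n-m)|\pi^i|\big).\]
The orbit of $L_\varepsilon$ is dense in $\cH_{2\times\varepsilon\times(\varepsilon+1)}$. All this follows from the codimension formula of Demmel and Edelman \cite{DE}; see also \cite[\S3]{DDKP}.
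\item[(K2)] Each $K[\kappa]$ is a finite union of strata \cite[Theorem 16]{DD}.
\end{itemize}

We identify the dual space with the $n\times m$ pencils $N=N_0+tN_1$ by the pairing $\langle M,N\rangle=\tr(M_0N_1-M_1N_0)$. This agrees with the standard identification up to transposition and an element of $GL_2$, and neither changes types. The pencil $N$ annihilates $\hh\cdot M=\{AM+MB\}$ if and only if
\begin{equation}\label{comm}
M_0N_1=M_1N_0,\qquad N_0M_1=N_1M_0 .
\end{equation}
We then say that $M$ and $N$ \emph{commute}. This relation is symmetric.

Fix a Kronecker decomposition of $M$. For $\lambda\in\CC$, let $\Pi_\lambda$ be the projection of $\CC^n$ onto the columns of the Jordan blocks with eigenvalue $\lambda$; it is zero if $\lambda$ is not an eigenvalue. Up to sign, the constant pencil $D_\lambda(M)=M_1\Pi_\lambda$ is the velocity of $M$ when the eigenvalue $\lambda$ moves. For $N$ commuting with $M$, put
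\[r_\lambda(M,N)=\langle D_\lambda(M),N\rangle=\tr(\Pi_\lambda N_1M_1).\]

\begin{lemma}\label{tan}
If the eigenvalues of $M$ are finite, the vectors $D_{\lambda_i}(M)$ are linearly independent modulo $\hh\cdot M$. For general $M\in K[\kappa]$,
\[\hT_MK[\kappa]=\hh\cdot M\oplus\bigoplus_{i=1}^\nu\CC D_{\lambda_i}(M).\]
In particular $\dim K[\kappa]=\dim H\cdot M+\nu$.
\end{lemma}

\begin{proof}
Put $M$ in normal form, and let $t-A_i$ be its part with eigenvalue $\lambda_i$. Let $N$ be $t-A_i$ on the corresponding block and zero elsewhere. Then $N$ commutes with $M$, and $r_{\lambda_j}(M,N)$ is $|\pi^i|$ for $j=i$ and zero otherwise. This proves independence. The tangent space is obtained by generic smoothness of the parametrization of $K[\kappa]$ by $H$ and the eigenvalues.
\end{proof}

We now prove part 1. Since $\kappa$ fits in an $m\times n$ matrix, general elements of $K[\kappa_1],\dots,K[\kappa_r]$ have independent row spaces, independent column spaces and disjoint spectra. Their sum is therefore a block sum of type $\kappa$, which gives the join formula.

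The first two rows of Table \ref{blocks} follow from (K1). The whole space is auxiliary in every format, since it is a secant variety of $X$. The third row is the extension of $\sigma_s(X)$ from the format $1\times m\times n$.

For the last row, note that $K[1^s]\subset K[\pi]$, because a nilpotent matrix is conjugate to arbitrarily small matrices. By (K1) and Lemma \ref{tan}, the join of these two varieties is direct. Since $e(\pi+1^s)=e(\pi)+s^2$, the dimension of $K[\pi+1^s]$ is one less than that of the join. By Lemma \ref{stars}, it suffices to find one pencil of type $\pi+1^s$ in $T(K[1^s],K[\pi])$, as these pencils form a single $G$-orbit.

For $r\geq1$, let $A_\tau$ be the companion matrix of $x^r(x-\tau)$. For $\tau\neq0$ its spectral projection at $\tau$ is $P_\tau=(A_\tau/\tau)^r$, which is unbounded as $\tau\to0$ because $A_0^r\neq0$. In the decomposition
\[t-A_\tau=(t-\tau)P_\tau+(t-A_\tau)(1-P_\tau),\]
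the two terms have types $(1)$ and $(r)$, and the sum tends to a Jordan block of size $r+1$. Take the block sum of these decompositions for $r=\pi_1,\dots,\pi_s$, and add to the second term the Jordan blocks at $0$ of sizes $\pi_{s+1},\pi_{s+2},\dots$. The limit is the required pencil.

Every partition is obtained by adding its columns one at a time, so all Kronecker varieties are auxiliary. \qed

\section{Dual varieties and joins}\label{dual}
When there are finitely many orbits, duality permutes their closures \cite{Pya}. Here we need a criterion that recognizes Kronecker varieties among infinitely many invariant varieties.

\begin{lemma}\label{crit}
A variety $Y$ is a Kronecker variety if and only if $r_\lambda(M,N)=0$ for general $M\in Y$, all $N$ annihilating $\hT_MY$, and all $\lambda\in\CC$.
\end{lemma}

\begin{proof}
A general $M\in Y$ has a fixed type $\kappa$, so $Y\subset K[\kappa]$. It has finite eigenvalues, because $Y$ is $GL_2$-stable. The condition says that $\hT_MY$ contains all the $D_\lambda(M)$ as well as $\hh\cdot M$. By (K1) and Lemma \ref{tan}, this is equivalent to $Y=K[\kappa]$.
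\end{proof}

The number $r_\lambda(M,N)$ is linear in $N$, but its dependence on $M$ goes through the Kronecker form. The next proposition shows that it is nevertheless linear in $M$. Commuting pairs are the modules over the preprojective algebra of the Kronecker quiver, whose use in the study of conormal varieties goes back to Lusztig \cite{Lus}.

\begin{prop}[Reciprocity]\label{recip}
If $M$ and $N$ commute, then $r_\lambda(M,N)$ does not depend on the Kronecker decomposition of $M$, and
\[r_\lambda(M,N)=r_\lambda(N,M)\qquad\text{for all }\lambda\in\CC .\]
\end{prop}

\begin{proof}
Let $\mathcal E$ be the algebra of endomorphisms of $M$, that is, of pairs $(Q,P)$ with $QM=MP$. By (\ref{comm}), the pair $\theta=(M_1N_1,N_1M_1)$ belongs to $\mathcal E$: for instance
\[M_1N_1M_0=M_1N_0M_1=M_0N_1M_1 .\]
By symmetry, $\theta$ is also an endomorphism of $N$.

By the Krull--Schmidt theorem, $\mathcal E/\mathrm{rad}\,\mathcal E$ is a product of matrix algebras, one for each isomorphism class of blocks of $M$. The projection onto the Jordan blocks at $\lambda$ maps to a sum of identity elements of these factors. Its class is therefore central and independent of the decomposition. Elements of the radical are nilpotent, so they have trace zero on $\CC^n$. This proves the first assertion.

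The Fitting decomposition of $\theta$ splits both $M$ and $N$ into a part where $\theta$ is nilpotent and a part where it is invertible. We may treat the two parts separately.

If $\theta$ is nilpotent, its product with an element that is central modulo the radical is nilpotent. Hence $r_\lambda(M,N)=0$, and likewise $r_\lambda(N,M)=0$.

If $\theta$ is invertible, then $M_1$ and $N_1$ are invertible, and we may assume $M=t-A$. Equations (\ref{comm}) say that $N=N_1(t-A)$ with $N_1A=AN_1$. The spectral projection $\Pi$ of $A$ at $\lambda$ then serves for both pencils, and both numbers equal $\tr(\Pi N_1)$.
\end{proof}

Thus, whenever $N$ commutes with two pencils $y$ and $z$,
\begin{equation}\label{add}
r_\lambda(y+z,N)=r_\lambda(y,N)+r_\lambda(z,N).
\end{equation}

\begin{prop}\label{dj}
Nonzero duals and joins of Kronecker varieties are Kronecker varieties.
\end{prop}

\begin{proof}
By the biduality theorem \cite[Ch.~1]{GKZ}, $Y$ and $Y^*$ have the same conormal variety. If $Y$ is a Kronecker variety, then $r_\lambda(N,M)=r_\lambda(M,N)=0$ at its general points $(M,N)$. By linearity, this holds for general $N\in Y^*$ and every $M$ annihilating $\hT_NY^*$. Lemma \ref{crit} applies to $Y^*$.

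Let $y\in Y$ and $z\in Z$ be general points of two Kronecker varieties, and let $N$ annihilate $\hT_{y+z}J(Y,Z)$. By Terracini's lemma, $N$ annihilates $\hT_yY$ and $\hT_zZ$. So the right side of (\ref{add}) vanishes, and Lemma \ref{crit} applies to the join.
\end{proof}

\begin{ex}
Let $m=n$, and let $\kappa$ be the type of a pencil $t-A$ of size $n$. The conormal vectors at $t-A$ are the pencils $P(t-A)$, where $P$ commutes with $A$ and has trace zero on each generalized eigenspace. A general such $P$ is invertible on a generalized eigenspace with at least two Jordan blocks. On one with a single block, it is nilpotent of corank one. Hence the type of $K[\kappa]^*$ is obtained by replacing each one-part partition $(r)$ by $(r-1)$, deleting it if $r=1$, and keeping the other partitions.
\end{ex}

\section{Tangent stars}\label{tangent}

\begin{prop}\label{avoid}
Let $Y\subset Z$ be Kronecker varieties whose join $K[\kappa]$ is direct. Then $Y$ and $Z$ have regular types, and $T(Y,Z)\cap S_\kappa=\emptyset$.
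\end{prop}

\begin{proof}
By transposition we may assume $m\leq n$. Let $y\in Y$ and $z\in Z$ be general, so that $\hT_yY\cap\hT_zZ=0$, and put $v=y+z$.

\medskip\noindent\emph{Step 1: the types are regular.}
Take a nonzero block $B$ of $y$, of size $p\times q$, and a nonzero block $B'$ of $z$, of size $p'\times q'$. A nonzero solution $(C,C')$ of $CB=B'C'$ has $CB\neq0$, because neither block has a constant relation among its rows or among its columns. It would therefore give a nonzero element of $\hh\cdot y\cap\hh\cdot z$. The same is true with $B$ and $B'$ exchanged. Counting unknowns and equations, we get
\[pp'+qq'-2p'q\leq0,\qquad pp'+qq'-2pq'\leq0 .\]
If $q-p=q'-p'=\pm1$, the two left sides have sum $2$. If exactly one block is square, they are opposite and nonzero. If $q-p=p'-q'=\pm1$, one of them is $p+q'$ or $p'+q$. Each case is impossible, so both blocks are square.

We can thus write
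\[v=U(t-A)V .\]
Here $U$ and $V$ are general matrices of sizes $m\times R$ and $R\times n$, and $A$ is the block sum of the Jordan matrices of $y$ and $z$. The matrix $A$ has $\nu\geq2$ distinct eigenvalues $a$, with partitions $\pi^a$.

\medskip\noindent\emph{Step 2: every eigenvalue $a$ of $A$ is an eigenvalue of $v$.}
Suppose that $a$ comes from $y$; the other case is symmetric. By Lemma \ref{tan} and directness, there is $N$ annihilating $\hh\cdot y$ and $\hT_zZ$ with $r_a(y,N)=1$. By (\ref{add}), $r_a(v,N)=1$. So $a$ is an eigenvalue of $v$.

\medskip\noindent\emph{Step 3: a dimension count.}
Suppose $\alpha=R-m>0$. We claim the following.
\begin{itemize}
\item[(a)] Each $\pi^a$ has more than $\alpha$ parts, and $\pi^a_1=\dots=\pi^a_\alpha$.
\item[(b)] If $R>n$, then $\nu=2$ and $A$ is diagonalizable.
\end{itemize}
If $n>R$, a column operation moves $y$ and $z$ into the format $2\times m\times R$. The tangent spaces are smaller there, so the join is still direct. In this step we may therefore assume $\beta=R-n\geq0$.

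The pencil $v$ has rank $m$ over $\CC(t)$, and the matrix $v(a)$ has rank $\min(m,R-\ell(\pi^a))$. By Step 2, $\ell(\pi^a)>\alpha$.

The $\CC[t]$-module $\operatorname{coker}v$ surjects onto $\operatorname{coker}U(t-A)$. The latter is the quotient of $\CC^R$, with $t$ acting by $A$, by the submodule generated by $\ker U$. This submodule has $\alpha$ generators. By the interlacing of invariant factors, the partition of $v$ at $a$ contains $\bar\pi^a=(\pi^a_{\alpha+1},\pi^a_{\alpha+2},\dots)$. Since $n-m=\alpha-\beta$, (K1) and Lemma \ref{tan} give
\begin{align*}
\dim K[\kappa]&\leq 2mn-\sum_a\big(e(\bar\pi^a)+(\alpha-\beta)|\bar\pi^a|\big)+\nu,\\
\dim Y+\dim Z&=R(m+n)-\sum_ae(\pi^a)+\nu .
\end{align*}
The two left sides are equal. We also have
\[R(m+n)-2mn=(\alpha+\beta)R-2\alpha\beta,\qquad
e(\pi^a)-e(\bar\pi^a)=\sum_{i\leq\alpha}(2i-1)\pi^a_i+2\alpha|\bar\pi^a| .\]
Subtracting, we obtain
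\[0\geq\sum_a\sum_{i<j\leq\alpha}(\pi^a_i-\pi^a_j)+\beta\Big(\sum_a\sum_{i\leq\alpha}\pi^a_i-2\alpha\Big).\]
Both terms are nonnegative, since $\nu\geq2$ and $\ell(\pi^a)>\alpha$. So both vanish, which proves (a) and (b).

\medskip\noindent\emph{Step 4: decompositions stay bounded.}
Suppose that $v_\infty\in T(Y,Z)\cap S_\kappa$. Acting by $GL_2$, we may assume that its eigenvalues are finite. By Lemma \ref{stars}, $v_\infty$ is a limit of pencils $v_j=y_j+z_j$ with $|y_j|\to\infty$. After a small perturbation the pairs $(y_j,z_j)$ are general, so $v_j=U_j(t-A_j)V_j$ belongs to $S_\kappa$. We pass to subsequences freely, and we show that $y_j$ is bounded.

All pencils in $S_\kappa$ have the same rank $r$ over $\CC(t)$. The greatest common divisor of their $r\times r$ minors, viewed as a binary form, has a fixed degree and a fixed number of distinct roots, namely the eigenvalues. A projective limit of these forms for the $v_j$ divides the minors of $v_\infty$, so it is the corresponding form for $v_\infty$. Hence the distinct eigenvalues of $v_j$ have distinct finite limits. By Step 2, so do those of $A_j$.

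If $R>n$, then (b) gives $y_j=(t-a_j)E_j$ and $z_j=(t-b_j)E'_j$ with constant matrices $E_j,E'_j$. Then $E_j=v_j(b_j)/(b_j-a_j)$ is bounded, and so is $y_j$.

Now let $R\leq n$. After unitary column operations we may delete $n-R$ zero columns, so that $V_j$ is invertible. Absorbing it, we write $v_j=U_j(t-A_j)$. Then $y_j=v_j\Pi_j$, where $\Pi_j$ is the spectral projection of $A_j$ for the eigenvalues of $y_j$. As the eigenvalues have distinct limits, $\Pi_j$ is a polynomial in $A_j$ with bounded coefficients. It suffices to bound $A_j$.

The matrices $U_j$ converge to the coefficient $U_\infty$ of $t$ in $v_\infty$, and all of them, including $U_\infty$, have rank $\min(m,R)$. So their Moore--Penrose inverses $U_j^+$ converge. The matrices $C_j=-U_j^+v_j(0)$ then converge to some $C_\infty$, and $v_j=U_j(t-C_j)$, also for $j=\infty$. If $R\leq m$, then $A_j=C_j$ and we are done.

If $R>m$, then $A_j=C_j+B_jF_j$, where the columns of $B_j$ are an orthonormal basis of $\ker U_j$. We may assume $B_j\to B_\infty$. Let $p_j$ be the minimal polynomial of $A_j$. Its degree $\delta$ is constant and its coefficients are bounded. As in Ackermann's formula for pole placement \cite{Ack}, we use the identity
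\[A_j^s-C_j^s=\sum_{i<s}C_j^iB_jF_jA_j^{s-1-i}.\]
Since $p_j(A_j)=0$, it gives
\begin{equation}\label{ack}
-p_j(C_j)=\sum_{i=0}^{\delta-1}C_j^iB_jF_{j,i}\qquad\text{with }F_{j,\delta-1}=F_j ,
\end{equation}
for some matrices $F_{j,i}$. Therefore $F_j$ is bounded, provided that the matrix
\[(B_\infty,\ C_\infty B_\infty,\ \dots,\ C_\infty^{\delta-1}B_\infty)\]
is injective.

To see this, consider any pencil $U(t-C)$ and a basis $B$ of $\ker U$. A relation $\sum_{i<\delta}C^iBu_i=0$ means that $\sum_iBu_it^i=(t-C)x(t)$ for some polynomial vector $x$ of degree at most $\delta-2$. So $(B,CB,\dots,C^{\delta-1}B)$ is injective if and only if the pencil has no nonzero polynomial kernel vector of degree at most $\delta-2$. This property depends only on the type. It holds for $v_j=U_j(t-A_j)$: by (a), the general $\alpha$-dimensional space $\ker U_j$ generates a free $\CC[t]/(p_j)$-module of rank $\alpha$. Hence it holds for $v_\infty$.

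Thus $y_j$ is bounded in every case, which is a contradiction.
\end{proof}

\subsection*{End of the proof of Theorem \ref{main}}
Joins and duals are covered by Proposition \ref{dj}, and intersections by (K2). If $J(Y,Z)$ is not direct, then $T(Y,Z)$ is this join. Suppose that $J(Y,Z)=K[\kappa]$ is direct. By Proposition \ref{avoid} and (K2), each component of $T(Y,Z)$ lies in a Kronecker variety strictly contained in $K[\kappa]$. It has codimension one in $K[\kappa]$ by Lemma \ref{stars}, so it equals that variety. This proves part 2.

The extension of $K[\kappa]$ from a format $2\times m'\times n'$ is again $K[\kappa]$. The extension of any variety of format $1\times m'\times n'$ is some $K[1^s]$. Since $X=K[(1)]$, every member of $\cA_d^+$ is a Kronecker variety. With part 1, this shows that the three families coincide.

Finally, let $M$ have type $\kappa$ and $\nu$ eigenvalues. If $\nu\leq3$, then $S_\kappa=G\cdot M$, because $PGL_2$ is $3$-transitive on $\PP^1$. If $\nu\geq4$, then $\dim G\cdot M\leq\dim H\cdot M+3<\dim K[\kappa]$. As $K[\kappa]$ is the only Kronecker variety that could equal $\overline{G\cdot M}$, part 3 follows. \qed

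\begin{rem}\label{need}
The operations of \cite{HLT} alone do not suffice in the format $2\times3\times4$. The orbit closure $K[L_2]$, of dimension $17$, is not extended from a format with a factor of dimension $1$.

It is not a join of smaller varieties either. If one of the two terms contained a pencil with two-dimensional column space, adding a general point of $X$ would leave $K[L_2]$. So both terms would be $X$ or $K[L_1]$, and their joins have other types.

If $K[L_2]$ were a component of $T(Y,Z)$ for a direct join, then $Y$ and $Z$ would have regular types with dimensions adding up to $18$. By (K1) this forces $Y=X$ and $Z=K[1^2]$. But every pencil in their join has rank at most one at some point of $\PP^1$, and $L_2$ does not.
\end{rem}

\section{The other formats}\label{other}
Everything reduces to three qutrits and four qubits. So let $\cH=(\CC^q)^{\otimes k}$ with $(q,k)=(3,3)$ or $(2,4)$, and let $\omega=e^{2\pi i/q}$.

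\subsection{Subspaces of the Cartan subspace}
Let $\cc=\{\sum_sx_su_s\}$ be the $k$-dimensional subspace with the following basis. For three qutrits,
\[u_s=\sum_{j\in\mathbb Z/3}|j,j+s,j+2s\rangle\qquad(s=0,1,2).\]
For four qubits,
\begin{align*}
u_0&=|0000\rangle+|1111\rangle,& u_1&=|0011\rangle+|1100\rangle,\\
u_2&=|0101\rangle+|1010\rangle,& u_3&=|0110\rangle+|1001\rangle .
\end{align*}
The \emph{mirrors} are twelve hyperplanes of $\cc$. They are the coordinate hyperplanes, together with $x_0+\omega^ix_1+\omega^jx_2=0$ for qutrits, and $x_0\pm x_1\pm x_2\pm x_3=0$ for qubits.

We use Vinberg's restriction theorem in these two cases \cite{Vin,Nur,Wal}. The normalizer of $\cc$ in $SL_q^k$ acts on $\cc$ as a finite group $W$, generated by unitary reflections in the mirrors and permuting them. It is the group $G_{25}$ for qutrits and the Weyl group of $D_4$ for qubits. Restriction identifies $\CC[\cH]^{SL_q^k}$ with $\CC[\cc]^W$.

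For a nonzero subspace $U\subset\cc$, put $C(U)=\overline{G\cdot U}$. The theorem implies
\begin{equation}\label{chev}
C(U)\cap\cc=W\cdot U .
\end{equation}
We write $U^\perp$ for the orthogonal of $U$ in $\cc$ with respect to $\sum_s x_s^2$.

\begin{lemma}\label{roots}
There are a basis $(E_a)$ of $\mathfrak{sl}_q^{\oplus k}$, an orthonormal basis $(e_a)$ of the Hermitian complement of $\cc$ in $\cH$, and linear forms $\ell_a$ defining mirrors, such that
\[E_au=\ell_a(u)e_a\qquad(u\in\cc).\]
Moreover the adjoint of $E_a$ is a multiple of some $E_{a'}$ with the same mirror.
\end{lemma}

\begin{proof}
Let $\mathsf S|j\rangle=|j+1\rangle$ and $\mathsf Z|j\rangle=\omega^j|j\rangle$. The operators $\mathsf S^{\otimes k}$ and $\mathsf Z^{\otimes k}$ commute, and $\cc$ is the fixed space of the group $\Gamma$ that they generate. For $P=\mathsf S^b\mathsf Z^c\neq1$, let $P^{(i)}$ denote $P$ acting on the $i$-th factor. These operators form a basis of $\mathfrak{sl}_q^{\oplus k}$. For fixed $P$ they map $\cc$ onto one eigenspace of $\Gamma$. As $P$ varies, we get each of the $q^2-1$ nontrivial eigenspaces once.

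Suppose first that $P$ is a power of $\mathsf Z$. Then $P^{(i)}u_s=f_{is}P^{(1)}u_s$, where $(f_{is})$ is a Fourier matrix for qutrits and a Hadamard matrix for qubits. As this matrix is invertible, the span of the $P^{(i)}$ has a basis $(E_{P,s})_s$ with $E_{P,s}u=x_sP^{(1)}u_s$. The operator $E_{P,s}$ is diagonal, so its adjoint also kills $u_{s'}$ for $s'\neq s$. The adjoint is therefore a multiple of $E_{P^{-1},s}$.

Let $\mathsf F$ be the unitary Fourier matrix of size $q$. Let $\mathsf D=\mathrm{diag}(1,1,\omega)$ for qutrits and $\mathsf D=\mathrm{diag}(1,i)$ for qubits. Up to a scalar, every other $P$ is conjugate to a power of $\mathsf Z$ by some $\mathsf D^b\mathsf F$. The unitary operators $\mathsf F^{\otimes k}$ and $\mathsf D^{\otimes k}$ normalize $\Gamma$. On $\cc$, the first acts by a Fourier or Hadamard matrix, and the second fixes $x_0$ and multiplies the other coordinates by $\omega$. So they carry the coordinate hyperplanes to the remaining mirrors, and the general case follows by conjugation.
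\end{proof}

\begin{lemma}\label{rules}
Let $U,U'$ be nonzero subspaces of $\cc$.
\begin{enumerate}
\item $\dim C(U)=\dim U+\#\{a:\ell_a|_U\neq0\}$. In particular, $C(U)$ is a hypersurface if $U$ is a hyperplane that is not a mirror.
\item If $U\neq\cc$, then $C(U)^*=C(U^\perp)$.
\item Suppose that $U\not\subset W\cdot U'$, that $U\cap U'$ is a nonzero hyperplane of $U$, and that every mirror containing $U\cap U'$ contains $U$. Then $C(U\cap U')$ is a component of $C(U)\cap C(U')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{roots}, the tangent space to $C(U)$ at a general $u\in U$ is
\[\mathcal T=U\oplus\langle e_a:\ell_a|_U\neq0\rangle .\]
This gives 1. Under the hypotheses of 3, it follows that $C(U\cap U')$ has codimension one in $C(U)$. By (\ref{chev}), $C(U)\not\subset C(U')$, and this proves 3.

For 2 we use a slice argument, as in the theory of polar representations \cite{DK}. Let $U_1$ be the Hermitian complement of $U$ in $\cc$. The Hermitian complement of $\mathcal T$ is $\mathcal N=U_1\oplus\langle e_a:\ell_a|_U=0\rangle$, and $C(U)^*$ is the complex conjugate of $\overline{G\cdot\mathcal N}$.

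Let $L\subset G$ be generated by the one-parameter groups of the $E_a$ with $\ell_a|_U=0$. It fixes $U$ pointwise, so it preserves $\mathcal T$. It is stable under adjoints, so it preserves $\mathcal N$. These forms $\ell_a$ do not vanish at a general $w\in U_1$, so the differential of $L\times U_1\to\mathcal N$ at $(1,w)$ is onto. Hence $\overline{G\cdot\mathcal N}=C(U_1)$. The complex conjugate of $U_1$ is $U^\perp$.
\end{proof}

Call $U$ \emph{good} if $C(U)\in\cA^+$. We write a line by giving a vector that spans it. Good subspaces are stable under $U\mapsto U^\perp$, under the intersections of Lemma \ref{rules}, and under those elements of $G$ and permutations of the factors that preserve $\cc$. We now produce infinitely many good lines.

\subsection{The case $3\times3\times3$}
The line $(1,0,0)$ is good, since it gives $\sigma_3(X)$. So the mirror $P=\{x_0=0\}$ is good, and so is its image $Q=\{x_0+x_1+x_2=0\}$ under $\mathsf F^{\otimes3}$. The operator $1\otimes\mathsf S\otimes\mathsf S^2$ permutes the coordinates cyclically.

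The plane $U=\{x_1=x_2\}$ consists of symmetric tensors. A general ternary cubic is a sum of four cubes, so the hypersurface $C(U)$ lies in $\sigma_4(X)$. By Strassen's theorem \cite{Str}, $\sigma_4(X)\neq\cH$. Hence $C(U)=\sigma_4(X)$ and $U$ is good.

Call a real line \emph{special} if it is $(1,0,0)$, $(1,-1,0)$ or $(1,1,1)$ up to a permutation of the coordinates. A real line that is not special lies on at most one mirror, and its orthogonal is not a mirror. So Lemma \ref{rules} applies to the intersection of $P$ or $Q$ with a good plane that is not a mirror, whenever the result is a nonspecial real line.

Put $q_r=(r,1,-r-1)$ for $r\geq1$. The line $Q\cap U=(-2,1,1)$ is a cyclic shift of $q_1$, so $q_1$ is good. If $q_r$ is good, then so are, in turn,
\begin{align*}
P\cap q_r^\perp&=(0,r+1,1),\\
P\cap(0,r+1,1)^\perp&=(0,1,-r-1),\\
Q\cap(0,1,-r-1)^\perp&=(-r-2,r+1,1).
\end{align*}
None of these lines is special, and the last is a cyclic shift of $q_{r+1}$. So every $q_r$ is good.

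\subsection{The case $2\times2\times2\times2$}
Consider the subsecant variety $\PP^3\times\PP^1\times\PP^1$. A general three-dimensional subspace of $\CC^2\otimes\CC^2$ is spanned by tensors of rank one. Hence the join of three copies of this variety is the hypersurface on which the flattening $12|34$ is singular. On $\cc$, its equation is
\[(x_0^2-x_1^2)(x_2^2-x_3^2)=0 .\]
By Lemma \ref{rules} this hypersurface is $C(\{x_2=x_3\})$, so the hyperplane $x_2=x_3$ is good.

Permuting the last three qubits permutes $x_1,x_2,x_3$. Thus $U'=\{x_1=x_2\}$ is good, and $W\cdot U'$ has equation $(x_0^2-x_3^2)(x_1^2-x_2^2)=0$. The plane $P=\{x_1=x_2=x_3\}$ lies in no mirror, so it is good by Lemma \ref{rules}. Its orthogonal
\[Q=\{x_0=0,\ x_1+x_2+x_3=0\}\]
is then good.

Put $q_r=(0,r,1,-r-1)$ for $r\geq1$. This line lies on the three mirrors that contain $Q$ and on no other. The line $q_1=Q\cap U'$ is good. Suppose that $q_r$ is good. Exchanging $x_1$ and $x_3$, and then reflecting in the mirror $x_3=0$, we see that $p_r=(0,-r-1,1,-r)$ is good. Moreover
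\[Q\cap p_r^\perp=q_{r+1}.\]

It remains to check that $Q\not\subset W\cdot p_r^\perp$, that is, that no $W$-translate of $p_r$ lies in $P$. The only lines of $P$ that lie on two or more mirrors are $(1,0,0,0)$ and $(\pm1,1,1,1)$, and they are normal to mirrors. The line $p_r$ lies on three mirrors and is not normal to any mirror. So Lemma \ref{rules} applies, and every $q_r$ is good.

\subsection*{Proof of Theorem \ref{all}}
For $k\leq2$, the only varieties are the secant varieties of $X$, and both assertions are clear. For $d=2\times m\times n$ they follow from Theorem \ref{main}, since a pencil with four distinct eigenvalues exists exactly when $m,n\geq4$.

Every other format contains $3\times3\times3$ or $2\times2\times2\times2\times1\times\dots\times1$. In these two formats, (\ref{chev}) shows that the orbit closure $C(\CC u)$ determines the line $\CC u\subset\cc$ up to the finite group $W$. So the good lines $q_r$ give infinitely many members of $\cA^+$, and the set of all lines of $\cc$ gives uncountably many orbit closures. By Proposition \ref{finite}, both conclusions pass to $d$ by extension, while $\cA_d^+$ is countable. \qed

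\section{Conclusion}
For the $2\times m\times n$ systems, the description of entanglement by joins and tangents agrees with the description by dual varieties, even when there are infinitely many orbits. Both recover the Kronecker type of a state and nothing more. For three qutrits and four qubits, duals and intersections already single out infinitely many individual orbit closures, and larger systems inherit them by extension.

Two questions are left open. We have made the duality on Kronecker types explicit only for regular pencils of full size, and a combinatorial rule for all types would be useful. We have also not determined which orbit closures belong to $\cA_d^+$ outside the formats of pencils and of matrices.

\end{document}
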